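# Exact hairy AdS black holes of a fixed action in $D$ dimensions: stability and phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potential reconstruction gives exact charged hairy AdS black holes with any horizon topology, but the potential changes with the temperature and chemical potential. We classify the reconstructions that solve one fixed action. For planar horizons they still contain an arbitrary function. For an infinite class of these theories, we prove that the exact black holes maximise the entropy among symmetric configurations and have no growing radial modes. With one Maxwell field, the hairy black holes can dominate Reissner–Nordström-AdS (RN-AdS) only for hyperbolic horizons. With two, a single action in each $D\ge4$ has a hairy low-temperature phase for all three topologies. For planar and spherical horizons we obtain a fully backreacted second-order transition in elementary functions.

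## 1. Introduction

No-hair theorems leave little room for scalar fields outside asymptotically flat black holes. In AdS space the situation is different. A scalar can have negative mass squared without destabilising the vacuum, the horizon can be planar, spherical or hyperbolic, and the growth of hair describes a phase transition in the dual field theory. Such transitions are usually studied numerically [1,2], so exact examples are valuable.

Mahapatra, Priyadarshinee, Reddy and Shukla [3] constructed exact charged hairy black holes in every dimension and topology. They chose a scale function $A(z)$ and reconstructed the scalar potential from it. They found that the hairy solutions have lower free energy than RN-AdS at low temperature for planar and spherical horizons, but not for hyperbolic ones. The method has since been extended to dyons and solitons [4,5]. However, the reconstructed potential depends on the horizon radius and chemical potential, as stressed again recently in [6]. The solutions being compared therefore belong to different theories.

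Exact families for a fixed action are known for special scalar profiles [7–12]. The closest to ours are Lü's two-charge solutions [9] and those of Fan and Lü [11], whose inverse gauge coupling is a sum of two exponentials. Fan and Lü also gave two further planar classes. Exact hairy transitions are known for hyperbolic horizons [13–15]. Anabalón and Oliva [16] found a third-order transition for planar black holes of five-dimensional STU supergravity, with a hairy phase that has no zero-temperature limit. We borrow their device of holding several chemical potentials equal.

Comparing known solutions does not exclude an unknown solution with lower free energy. For that one needs a Penrose inequality. Symmetric AdS versions have been proved under the dominant energy condition [17,18], which a tachyonic scalar violates, and for static black holes under the null energy condition [19]. These bounds are saturated by hairless black holes. For general scalar potentials the inequality can fail [17]; see also [20].

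In this paper we obtain the following results for every $D\geq4$.

1. We find all families with one scalar profile, up to scale, that solve a fixed action (Theorem 1).
2. We prove a sharp Penrose inequality whose equality cases are the exact hairy black holes, together with radial mode stability (Theorem 2).
3. With one Maxwell field, no such family dominates for planar or spherical horizons (Theorem 3), whereas one does for hyperbolic horizons (Theorem 5). Fixing the action thus reverses the pattern found in [3].
4. With two Maxwell fields, the hairy phase dominates at low temperature for all three topologies (Theorems 4 and 5).

The simplest example has the Lagrangian

$$
R-\frac{D-2}{D-3}(\partial\psi)^2+(D-2)\left(D-3+2\cosh^2\psi\right)-\frac14\sum_\pm\frac{F_\pm^2}{\cosh2\psi\mp\beta\sinh2\psi},\qquad \beta^2=1-\frac1D. \tag{1.1}
$$

For horizon curvature $\kappa=0,1$ and chemical potential $\mu^2>D\kappa$, it has a second-order transition at

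$$
T_c=\frac{\mu^2-D\kappa}{2\pi\sqrt{D\,[(D-2)\mu^2-D\kappa]}}. \tag{1.2}
$$

We know of no earlier closed-form second-order scalarisation of planar or spherical RN-AdS in a fixed Einstein-Maxwell-scalar theory. Throughout, the competing configurations and the perturbations share the symmetry of the horizon.

Section 2 constructs the solutions. Section 3 treats their stability and thermodynamics, and Section 4 summarises the results.

## 2. Exact charged hairy black holes of a fixed action

We consider the action of [3] with one or more gauge fields,

$$
S=\frac1{16\pi G_D}\int d^Dx\sqrt{-g}\left[R-\frac12(\partial\phi)^2-V(\phi)-\frac14\sum_i f_i(\phi)F_i^2\right]. \tag{2.1}
$$

We set the AdS radius to one and write

$$
\nu=\frac1{D-3},\qquad \phi=\sqrt{2(1+\nu)}\,\psi,\qquad A_i=\sqrt{2(1+\nu)}\,\alpha_i\,dt,\qquad V=-(D-2)(D-3)\,v.
$$

For the metric we take

$$
ds^2=-\frac{N}{\sigma^2}dt^2+\frac{dr^2}{N}+r^2d\Omega^2_{\kappa,D-2},\qquad P=r^{D-3},\qquad u=\ln P, \tag{2.2}
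$$

with $\sigma\to1$ and $\psi\to0$ at infinity. The fields may depend on $t$ and $r$. Variables used as subscripts denote derivatives, and a prime denotes the derivative with respect to the argument.

The Maxwell equations give $\partial_u\alpha_i=q_i/(\sigma f_iP)$ with constant charges $q_i$. Define

$$
U(u,\psi)=\kappa+r^2v(\psi)-\frac{Z(\psi)}{P^2},\qquad Z=\sum_i\frac{q_i^2}{f_i},\qquad \Pi=\frac{\nu r\sigma\psi_t}{N}.
$$

The $tt$, $rr$ and $tr$ Einstein equations and the scalar equation are equivalent to

$$
N_u+(1+\psi_u^2+\Pi^2)N=U, \tag{2.3}
$$

$$
\sigma_u=-(\psi_u^2+\Pi^2)\sigma,\qquad N_t=-2N\psi_u\psi_t, \tag{2.4}
$$

$$
\nu r\sigma\,\Pi_t=N\psi_{uu}+U\psi_u+\tfrac12U_\psi. \tag{2.5}
$$

The angular equation follows from the Bianchi identity.

### 2.1 Which reconstructions belong to one theory

Consider a static family whose scalar is a fixed increasing function of $x=a/P$, where the scale $a>0$ ranges over an interval. By (2.4), $\sigma$ is then a function $W(\psi)$ alone, with $W(0)=1$ and

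$$
\psi_u=-\omega(\psi),\qquad \omega=W'/W. \tag{2.6}
$$

Choosing $W$ is the same as choosing the scale function of [3], through $r=e^{A}/z$ and $W=e^{-A}(1-zA_z)$. We assume that $W$ is smooth for $\psi>0$ and $C^2$ at $0$, that $W'(0)=0<W''(0)$, and that $\omega'$ has only isolated zeros. The profiles of [3] satisfy these conditions.

Put $N=hW^2$. For any function $h(u)$, define

$$
B(u,\psi)=W(\psi)^2\left[h_u+\big(1-\omega(\psi)^2\big)h\right]-U(u,\psi), \tag{2.7}
$$

with $u$ and $\psi$ independent. Equation (2.3) says that $B=0$ along the profile. Equation (2.5) reads

$$
2hW^2\omega\omega'=2\omega U-U_\psi, \tag{2.8}
$$

which is $B_\psi=2\omega B$. The field equations thus say that $B$ has a double zero along the profile.

Equation (2.8) fixes $h$ algebraically. A given action therefore has at most one solution for each $a$ and each set of charges. In particular, one cannot vary the horizon radius and the charge independently at fixed $a$, as in [3], without changing the action.

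We instead let $a$ vary at fixed charges. Equation (2.8) shows that

$$
h=\kappa h_1(x)+r^2h_2(x)+h_3(x)/P^2. \tag{2.9}
$$

Differentiate $B=0$ along the family with respect to $a$, and use $B_\psi=0$. This gives $\partial_uh_a+(1-\omega^2)h_a=0$. Since $\partial_u\ln(PW)=1-\omega^2$,

$$
h_a=-\frac{M'(a)}{PW} \tag{2.10}
$$

for some function $M(a)$. Substituting (2.9) and $P=a/x$,

$$
-M'(a)=W\left[\kappa h_1'+a^{2\nu}x^{-2\nu}h_2'+a^{-2}x^2h_3'\right].
$$

The three powers of $a$ are linearly independent, so their coefficients are constants. We call them $-k$, $\lambda$ and $b$. Integration gives

$$
\kappa h_1=\kappa-k\int_0^x\frac{dx}{W},\qquad h_2=1+\lambda I,\qquad h_3=c-b\eta, \tag{2.11}
$$

where $c$ is a constant and

$$
I=\int_0^x\frac{x^{2\nu}dx}{W},\qquad \eta=-\int\frac{dx}{x^2W}.
$$

The value $h_2(0)=1$ sets the AdS radius, and $h_1(0)=1$ follows from (2.14) below. Separating the powers of $P$ in $B=0$ gives

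$$
v=\left[(1+2\nu)W^2-W'^2\right](1+\lambda I)-\lambda Wx^{1+2\nu}, \tag{2.12}
$$

$$
Z=cZ_0-bZ_1,\qquad Z_0=W^2+W'^2,\qquad Z_1=Z_0\eta-\frac Wx, \tag{2.13}
$$

$$
\kappa=\kappa(W^2-W'^2)h_1+kxW. \tag{2.14}
$$

Conversely, (2.11)–(2.14) imply both (2.10) and $B=0$ along every profile. Differentiating the latter in $a$ then gives $B_\psi=0$. We have proved the following.

**Theorem 1.** *A family with one profile up to scale solves a fixed action if and only if (2.9) and (2.11)–(2.14) hold. For $\kappa=0$ one has $k=0$, and $W$ is unrestricted.*

For $\kappa\ne0$, the $h_1$ part by itself solves the equations with $V=0$ and no charge. The profile must therefore be that of a free massless scalar. Ren reached the same restriction for neutral solutions by requiring $V$ to be independent of $\kappa$ [15]. We will use the solution $W=\cosh\psi$, $k=0$.

For later use, $x\partial_xW=\omega^2W$ implies

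$$
d\!\left(\frac{Z_1}{Z_0}\right)=\frac{d(\omega^2)}{xW(1+\omega^2)^2}. \tag{2.15}
$$

### 2.2 An infinite class of regular theories

Let $W$ be any smooth even function with

$$
W(0)=W''(0)=1,\qquad 0<\omega'\le\text{const}.
$$

If $\kappa\neq0$, take $W=\cosh\psi$. The solution of $dx/d\psi=x/\omega$ with $x\simeq\psi$ is an odd diffeomorphism of $\mathbb R$. Choose $\eta$ odd in $x$, so that $\eta-1/x$ and $Z_1$ are smooth and odd. Extend $I$ and $v$ evenly.

A *regular theory* has the potential (2.12) with $\lambda\ge0$, and the couplings

$$
1/f_i=Z_0-\beta_iZ_1. \tag{2.16}
$$

By (2.15), $Z_1/Z_0$ is bounded. We take $|\beta_i|\sup|Z_1/Z_0|<1$, which makes every $f_i$ positive. The $\lambda$ term in $v$ is $|\psi|^{3+2\nu}$ times a smooth function. Hence $v$ is always $C^3$, and it is smooth if $\lambda=0$ or $D=5$.

The scalar has mass squared $-2(D-3)$, with falloffs $r^{-(D-3)}$ and $r^{-2}$. Our boundary condition removes the $r^{-2}$ mode, or the logarithm when $D=5$.

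By Theorem 1, a regular theory has the solutions

$$
x(\psi)=\frac aP,\qquad h=\kappa+r^2(1+\lambda I)-\frac{m\,x\eta}{P}+\frac c{P^2},\qquad \alpha_i=\mu_i-\frac{q_i(W-\beta_i\xi)}{P}, \tag{2.17}
$$

where

$$
\xi=W\eta-\frac1x,\qquad c=\sum_iq_i^2,\qquad am=b=\sum_i\beta_iq_i^2.
$$

The gauge potentials follow from $\partial_u(W/P)=-Z_0/(WP)$ and $\partial_u(\xi/P)=-Z_1/(WP)$. None of $a,m,q_i,\kappa$ appears in the action. When $b=0$ there are two branches: RN-AdS, with $a=0$, and a hairy branch, with $m=0$.

We measure energy in units of $(D-2)\Omega_\kappa/16\pi G_D$, where $\Omega_\kappa$ is the volume of the unit horizon. With the usual superpotential subtraction [21,22], the mass is

$$
M=\lim_{r\to\infty}P\left[(\kappa+r^2)W(\psi)^2-N\right]. \tag{2.18}
$$

On the family of Theorem 1 it equals $ka+b/a-\lambda a^{1+2\nu}/(1+2\nu)$, in agreement with (2.10). On (2.17) it is

$$
M=m-\frac{\lambda|a|^{1+2\nu}}{1+2\nu}. \tag{2.19}
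$$

At the outer horizon, $h=\alpha_i=0$ and $T=Wh_u/(4\pi\nu r)$. In our units, $TS_{BH}=\tau Pr$ with $\tau=4\pi T/(D-2)$. The function $\mathcal M(u,a,q)=M+PWh$ satisfies

$$
\mathcal M_a=Ph\,\partial_aW,\qquad \mathcal M_u\big|_{h=0}=PWh_u,\qquad \frac{\partial\mathcal M}{\partial q_i}=\frac{2q_i(W-\beta_i\xi)}P. \tag{2.20}
$$

At the horizon these give the first law $dM=T\,dS_{BH}+2\sum_i\mu_i\,dq_i$.

For $W=\cosh\psi$ one finds

$$
x=\xi=\sinh\psi,\qquad x\eta=\cosh\psi,\qquad Z_0=\cosh2\psi,\qquad Z_1=\sinh2\psi. \tag{2.21}
$$

For this profile, the local metric, the potential at $\psi>0$ and each individual coupling are known [7–11]. The transitions below come from continuing the potential evenly and from pairing two mirror couplings with $|\beta_i|<1$.

## 3. Stability and black hole thermodynamics

### 3.1 Entropy bound and radial stability

By *black hole data* we mean functions $(N,\psi,\Pi)$ on $r\geq r_h$ that satisfy the constraint (2.3), with $N(r_h)=0$ and $N>0$ outside. We require that $\psi\to0$, and that $\int(\psi_u^2+\Pi^2)\,du$ and the mass (2.18) be finite.

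This includes every regular static symmetric black hole with our boundary condition. Indeed, $r$ is concave in the affine parameter of radial null geodesics and grows without bound, so it is a good coordinate on the exterior.

**Theorem 2.** *Consider a regular theory with $\lambda>0$ or $\kappa\ge0$.*

*(a) For any black hole data, there is a solution (2.17) with $m\ge0$ and the same mass and charges. Its outer horizon satisfies $r_+\ge r_h$. Equality holds only if the data are those of this solution, up to $\psi\to-\psi$ when $b=0$.*

*(b) No nonextremal black hole (2.17) with $m\geq0$ has an exponentially growing radial mode.*

*Proof.* We first show that for these solutions $B\ge0$ for all $\psi$.

Take $a>0$ and $b\ge0$; negative $a$ follows by reflection. At fixed charges, (2.7) and (2.10) give

$$
\partial_aB(u,\psi)=W(\psi)^2\,h_a\left[\omega^2\big|_{x=a/P}-\omega^2(\psi)\right],\qquad h_a=\frac{b/a^2+\lambda a^{2\nu}}{PW|_{x=a/P}}. \tag{3.1}
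$$

For $\psi>0$, the bracket has the sign of $a-Px(\psi)$, because $\omega$ is increasing. Also $B=0$ at $a=Px(\psi)$. Hence $B\ge0$ for $\psi\geq0$. Negative values of the scalar are covered by

$$
B(u,-\psi)-B(u,\psi)=2bZ_1(\psi)/P^2\ge0\qquad(\psi>0).
$$

For RN-AdS, direct substitution gives $B=mW'^2/P+B_0$. Here $B_0\geq0$ is the limit of $B$ as $a\to0$ on the branch $m=0$.

Unless $m=\lambda=0$, these formulas also show that $B$ vanishes only on the profile, and on its mirror image when $b=0$.

Now take any data, define $\sigma$ by (2.4), and let $h$ belong to a solution (2.17) with the same charges and mass $M_0$. The constraint (2.3) gives

$$
\partial_u\left[\frac P\sigma\left(hW^2-N\right)\right]=\frac P\sigma\left[h\,(W\psi_u+W')^2+hW^2\Pi^2+B\right],
$$

where $W$ and $B$ are evaluated on the scalar of the data. Integrating,

$$
M-M_0=\frac{PhW^2}{\sigma}\bigg|_{r_h}+\int_{u_h}^\infty\frac P\sigma\left[h\,(W\psi_u+W')^2+hW^2\Pi^2+B\right]du. \tag{3.2}
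$$

If $\lambda>0$, the mass (2.19) takes every real value at fixed charges with $m\geq0$. If $\lambda=0$, it takes every positive value. In the latter case $\kappa\ge0$, and the same identity holds with $h=\kappa+r^2$, $M_0=0$ and $B=Z/P^2$, which shows that $M>0$. We can therefore always choose $M_0=M$.

If $h$ has a zero beyond $r_h$, then $r_+>r_h$. Otherwise every term on the right of (3.2) is nonnegative and must vanish. Then $h(r_h)=0$, $\Pi=0$, the scalar is the exact profile, and $N=hW^2$. This proves (a).

For (b), let $\delta\psi=\chi(u)e^{\Gamma t}$ with $\operatorname{Re}\Gamma>0$. The charges are unperturbed, and (2.4) gives $\delta N=2N\omega\,\delta\psi$. Linearising (2.5) and using (2.8),

$$
\frac{\nu^2r^2\Gamma^2}{h}\chi=N\chi_{uu}+U\chi_u+\left(2\omega^2U-2\omega U_\psi+\tfrac12U_{\psi\psi}\right)\chi. \tag{3.3}
$$

On the profile we have $\partial_u(PN/W)=PU/W$ and

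$$
\tfrac12B_{\psi\psi}=(\omega'+2\omega^2)U-N\left(4\omega^2\omega'+\omega'^2+\omega\omega''\right)-\tfrac12U_{\psi\psi}.
$$

With $\mathcal D=\partial_u+\omega'$, the right side of (3.3) therefore equals

$$
\frac WP\,\partial_u\!\left(\frac{PN}{W}\mathcal D\chi\right)-\omega'N\,\mathcal D\chi-\tfrac12B_{\psi\psi}\chi.
$$

Multiply by $P\bar\chi/W$ and integrate. The horizon term vanishes because an ingoing mode behaves as $(r-r_+)^{\Gamma/4\pi T}$. The term at infinity vanishes because the boundary condition gives $\chi=O(P^{-1})$ and $\mathcal D\chi=O(P^{-1}r^{-2})$. Thus

$$
\Gamma^2\int\frac{\nu^2r^2P}{hW}|\chi|^2du=-\int\frac PW\left(N|\mathcal D\chi|^2+\tfrac12B_{\psi\psi}|\chi|^2\right)du.
$$

Since $B$ is minimal on the profile, $B_{\psi\psi}\ge0$. Hence $\Gamma^2\le0$, a contradiction. ∎

### 3.2 One gauge field

We now return to the action of [3], with any profile allowed by Theorem 1 and either sign of $\lambda$. For RN-AdS to solve a theory with a $C^2$ coupling, we need $f=1+O(\psi^2)$ after normalisation.

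**Theorem 3.** *Suppose there is one gauge field, $f=1+O(\psi^2)$, and $\kappa=0$ or $1$. Every hairy black hole of Theorem 1 has less entropy than RN-AdS of the same mass and charge. At given $T>0$ and $\mu$, its grand potential exceeds that of RN-AdS or of thermal AdS.*

*Proof.* If $b\ne0$, then (2.15) shows that $Z/Z_0$ changes by at least a constant times $\omega^2/x$ between $0$ and a small $\psi$. This is not $O(\psi^2)$. Hence $b=0$ and $c=q^2$, and

$$
h=\kappa+r^2+\frac{q^2}{P^2}-\frac1P\int_0^a\frac{M'(\tilde a)}{\tilde W}\,d\tilde a,\qquad M'(\tilde a)=k-\lambda\tilde a^{2\nu},
$$

where $\tilde W$ is $W$ at $x=\tilde a/P$.

For $\kappa=1$, (2.8) gives $h_1W^2\omega'=1$, so $h_1$ never vanishes and is positive. A horizon therefore requires $\lambda<0$, and $M'$ is increasing. At the horizon the integral above is positive. So there is an $a_0\in[0,a)$ such that $M'<0$ on $(0,a_0)$ and $M'>0$ on $(a_0,a)$. Since $\tilde W$ is increasing,

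$$
\int_0^a\frac{M'}{\tilde W}(\tilde W-1)\,d\tilde a>\big(\tilde W(a_0)-1\big)\int_0^a\frac{M'}{\tilde W}\,d\tilde a\ge0.
$$

The left side is $P(h-h_{RN})$, where $h_{RN}$ has the same mass and charge. Thus $h_{RN}<0$ at the hairy horizon, and RN-AdS has a larger horizon radius $r_+$.

The hairy grand potential then exceeds

$$
M-\tau P_+r_+-2\mu q\ \ge\ P_+\left(\kappa+r_+^2-\mu^2-\tau r_+\right).
$$

The infimum of the right side over $r_+$ is either attained by an equilibrium RN-AdS black hole or equals zero, the value for thermal AdS. ∎

### 3.3 The exact grand potential

From now on $W=\cosh\psi$. We take two gauge fields with

$$
\beta_\pm=\pm\beta,\qquad \mu_+=\mu_-=\mu/\sqrt2,\qquad \epsilon=1-\beta^2\in(0,1].
$$

The action and the ensemble are invariant under $\psi\to-\psi$ combined with $A_+\leftrightarrow A_-$. At $\epsilon=1$, the formulas below also describe a single gauge field with $1/f=\cosh2\psi$ and chemical potential $\mu$.

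Using (2.21),

$$
\mathcal M=P\left[\kappa W+r^2(W+\lambda J)\right]+\sum_\pm\frac{q_\pm^2(W\mp\beta x)}P,\qquad J=WI-\frac{|x|^{1+2\nu}}{1+2\nu},
$$

and $dJ/dW=I$. The combination $\mathcal M-\tau Pr-2\sum\mu_\pm q_\pm$ is minimal at $q_\pm=\mu_\pm P/(W\mp\beta x)$, where it equals

$$
G(r,\psi)=P\left[\kappa W+r^2(W+\lambda J)-\mu^2E(W)-\tau r\right],\qquad E=\frac W\Delta,\qquad \Delta=1-\epsilon+\epsilon W^2. \tag{3.4}
$$

**Lemma.** *Let $T>0$, and let $\lambda>0$ or $\kappa\geq0$. A global minimiser of $G$ gives the outer horizon values $(r,\psi)$ of an exact black hole with temperature $T$ and potentials $\mu_\pm$. These black holes are exactly the minimisers of the grand potential among all black hole data.*

*Proof.* By Theorem 2, any data can be replaced by an exact solution with the same mass and charges and no smaller entropy. At its horizon $M=\mathcal M$. Hence the grand potential of the data is at least $\min G$, and equality forces the data to be exact.

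At a minimiser with $\psi\ne0$, put $a=P\sinh\psi$. By (2.20), stationarity in $a$, $u$ and $q_\pm$ says that $h=0$, that the temperature is $T$, and that $\alpha_\pm=0$. At $\psi=0$ we take RN-AdS with $h(r)=0$ and obtain the same conclusions. A further zero of $h$ at a larger radius would give a smaller value of $G$, so this horizon is the outer one. ∎

The phase diagram is thus determined by a function of two variables. Its stationary points with $\psi=0$ are RN-AdS, with

$$
4\pi T=(D-1)r-(D-3)\frac{\mu^2-\kappa}{r}. \tag{3.5}
$$

Those with $\psi\ne0$ satisfy

$$
r^2=\frac{\mu^2E'(W)-\kappa}{1+\lambda I},\qquad 2\pi T=X-Y,\qquad X=rK,\qquad Y=\frac{\epsilon\mu^2W^3}{\nu r\Delta^2}, \tag{3.6}
$$

where

$$
K=W(1+\lambda I)-\frac{\lambda|x|^{1+2\nu}}{2\nu}=W\left[1-\frac\lambda{2\nu}\int_0^{|x|}\frac{y^{2\nu}\,dy}{(1+y^2)^{3/2}}\right]. \tag{3.7}
$$

The second form follows by differentiating $K/W$. The two branches meet at $W=1$, where

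$$
r_0^2=(1-2\epsilon)\mu^2-\kappa,\qquad T_0=\frac{[1-(D-1)\epsilon]\mu^2-\kappa}{2\pi r_0}. \tag{3.8}
$$

Whenever the numerator of $T_0$ is positive, so are $r_0^2$ and $\mu^2-\kappa$. The temperature (3.5) then increases with $r$. For $T<T_0$, RN-AdS therefore has $r<r_0$, and

$$
\partial_WG\big|_{W=1}=P(r^2-r_0^2)<0. \tag{3.9}
$$

So RN-AdS is not a minimum below $T_0$.

### 3.4 Planar horizon: $\kappa=0$

The argument is the same for planar and spherical horizons, so we state it for both. Assume

$$
\frac1{3D-8}\le\epsilon<\frac1{D-1}. \tag{3.10}
$$

The value $\epsilon=1/D$ lies in this range for every $D\geq4$.

**Theorem 4.** *Let $\kappa\in\{0,1\}$ and $\lambda\ge0$. Assume (3.10) and $[1-(D-1)\epsilon]\mu^2>\kappa$. For $T\ge T_0$, RN-AdS is the unique minimiser of the grand potential. For $0<T<T_0$, the minimisers are one mirror pair of hairy black holes. The transition is continuous. If $\lambda=0$ or $D=5$, it is of second order, with $|\psi(r_+)|\propto(T_0-T)^{1/2}$ near $T_0$ and a finite jump in the specific heat.*

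*Proof.* The function $E$ is bounded, and

$$
G\ge P\left[(\kappa+r^2)W-\mu^2\sup E-\tau r\right].
$$

The negative sublevel sets of $G$ are therefore compact. Since $\mu^2>\kappa$, we have $G(r,0)<0$ for small $r$, so a minimiser exists.

We next show that $T$ decreases along the hairy branch. Put $s=\epsilon W^2/(1-\epsilon)$, so that

$$
E'=\frac{1-s}{(1-\epsilon)(1+s)^2}.
$$

Positivity of $r^2$ gives $s<1$, and (3.10) gives $s\ge\nu/3$. Let a dot denote $W\,d/dW$. From (3.6) and $\kappa,\lambda\ge0$,

$$
\frac{\dot r}r\le-\frac{s(3-s)}{1-s^2}.
$$

Where $K>0$, (3.7) gives $K\le W$ and $\dot K\le K$. Together with $r^2\le\mu^2E'$, this yields

$$
\frac{\dot X}X\le\frac{1-3s}{1-s^2},\qquad \frac{\dot Y}Y\ge\frac{3-s}{1-s^2},\qquad \frac XY\le\frac{\nu(1-s)}s\le3(1-s).
$$

Consequently

$$
2\pi(1-s^2)\,\dot T\le(1-3s)X-(3-s)Y<0. \tag{3.11}
$$

The last step is immediate for $s\geq1/3$. For $s<1/3$ it follows from $3(1-s)(1-3s)<3-s$.

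Once $K\le0$, it remains so by (3.7), and then $T<0$. At the end of the branch $r\to0$ and $T\to-\infty$. Each $T\in(0,T_0)$ therefore corresponds to exactly one $W>1$, and no $T\geq T_0$ does. With (3.9) and the Lemma, this identifies the minimisers.

If $\lambda=0$ or $D=5$, then $r$ and $T$ are analytic in $W$ at $W=1$, with nonzero derivatives. Hence $W-1\propto T_0-T$ to leading order. The equation $G_r=0$ defines a function $T(r,W)$, and $\partial_WT=r/2\pi$ at the meeting point. The slopes $dT/dr$ of the two branches are positive and differ by $(r/2\pi)\,dW/dr\ne0$. The specific heat therefore has a finite jump. ∎

For the theory (1.1), with $\kappa=0$ and $\mu>0$, the whole hairy phase is elementary. In terms of the horizon value of $W=\cosh\psi$,

$$
r_+=\frac{\mu\sqrt{D(D-1-W^2)}}{D-1+W^2},\qquad T=\frac{\mu\sqrt D\;W\left[D-1-(D-2)W^2\right]}{2\pi(D-1+W^2)\sqrt{D-1-W^2}},
$$

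$$
G=-\frac{2D(D-1)\,\mu^2\,W\,r_+^{D-3}}{(D-2)(D-1+W^2)^2},\qquad 1\le W^2\le\frac{D-1}{D-2}. \tag{3.12}
$$

The branch starts at $T_c=\mu/\big(2\pi\sqrt{D(D-2)}\big)$ and ends at an extremal black hole of nonzero area. In $D=4$ the endpoint has $G=-32\mu^3/81$, compared with $-2\mu^3/3\sqrt3$ for extremal RN-AdS.

The hairy phase has $q_+\ne q_-$ although $\mu_+=\mu_-$. Its onset is a charge-exchange instability of the kind studied by Gubser and Mitra [23]. This is consistent with Theorem 2, which holds each charge fixed.

### 3.5 Spherical horizon: $\kappa=1$

Under (3.10) there are three regimes. Write $\mu_*^2=1/[1-(D-1)\epsilon]$, which equals $D$ for the theory (1.1).

- For $\mu^2\le1$, (3.6) has no solution, and $G$ is minimal in $\psi$ at $\psi=0$. The phase structure is that of Einstein-Maxwell theory, with its Hawking–Page transition.
- For $1<\mu^2\le\mu_*^2$, the hairy branch is either absent or, by (3.11), has no positive temperature. RN-AdS dominates at every $T>0$.
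- For $\mu^2>\mu_*^2$, Theorem 4 gives a continuous transition to the hairy phase at $T_0$. Thermal AdS does not compete, since $\min G<0$.

Setting $\epsilon=1/D$ and $\lambda=0$ gives (1.2).

### 3.6 Hyperbolic horizon: $\kappa=-1$

Here $\lambda>0$ is needed, since at $\lambda=0$ the function $G$ is unbounded below for $r<1$. We take $\lambda\ge4$, which is sufficient but not optimal.

**Theorem 5.** *Let $\kappa=-1$, $\lambda\geq4$, $0<\epsilon\le1$ and $[1-(D-1)\epsilon]\mu^2+1>0$. There is a finite $T_c\ge T_0$ such that the minimisers are hairy for $0<T<T_c$ and RN-AdS for $T>T_c$. If $D\ge5$ and $\epsilon<1/(D-1)$, then $T_c=T_0$ and the transition is continuous.*

*Proof.* For $D\ge5$ we have $y^{2\nu}/2\nu\ge y$ on $[0,1]$. For $|x|\ge1$, (3.7) then gives

$$
K/W\le1-\lambda\left(1-1/\sqrt2\right)<0.
$$

For $D=4$ the integral in (3.7) diverges. In every dimension, therefore, $K<0$ at large $|x|$.

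To show that a minimiser exists, let

$$
g(r)=\min_\psi P\left[(r^2-1)W+\lambda r^2J\right].
$$

For $r<1$ the minimum is negative and lies at $r^2(1+\lambda I)=1$, so $|x|\to\infty$ as $r\to0$. Differentiation gives $g_u=2\nu Pr^2K$, which is negative for small $r$. Hence $g(r_1)<g(0^+)$ for some $r_1$.

The remaining terms of $G$ are nonpositive and tend to zero uniformly as $r\to0$. A minimising sequence thus stays away from $r=0$. Moreover, $G\to\infty$ uniformly as $r\to\infty$. At bounded $r$ away from zero, $G\to\infty$ as $|\psi|\to\infty$, because $J$ grows faster than $W$. A minimiser therefore exists, and by (3.9) it is hairy for $T<T_0$.

A hairy stationary point with $T>0$ has $r^2\le1+\mu^2$ and $K>0$. The latter bounds $W$, so its temperature, at most $rW/2\pi$, is bounded. RN-AdS therefore dominates at high temperature.

Adding the minimality inequalities at two temperatures shows that the minimising radius is nondecreasing in $T$. It increases strictly, since the best $\psi$ at a given $r$ is independent of $T$ and stationarity then fixes $T$. For $\psi\neq0$, the quantity $[G(r,\psi)-G(r,0)]/P$ is strictly increasing in $r$. The temperatures with hairy minimisers thus form an interval, which defines $T_c$.

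Finally, let $D\geq5$ and $\epsilon<1/(D-1)$. Where $K>0$ we have $|x|<1$. Hence $s<1$, and

$$
\frac{dK}{dW}=\frac KW-\frac{\lambda|x|^{2\nu-1}}{2\nu W}\le1-\frac\lambda{\sqrt2}<0.
$$

Along the branch, $r$ and $K$ then decrease while $Y$ does not. So $T$ decreases from $T_0$, and the transition is continuous. ∎

With a single Maxwell field, corresponding to $\epsilon=1$, the hairy phase dominates at low temperature whenever $\mu^2<1/(D-2)$. With two fields and (3.10), it does so for every $\mu$.

The one action with $\epsilon=1/D$ and $\lambda=4$ therefore has a hairy low-temperature phase for all three topologies. In $D=5$ its potential is analytic,

$$
V=18\left(1+\cosh^2\psi\right)-48\cosh\psi.
$$

The last paragraph of the proof of Theorem 4 then applies to $\kappa=-1$ as well. All three transitions are of second order and occur at the temperature (1.2).

## 4. Summary

We have determined when a family with one scalar profile solves a fixed Einstein-Maxwell-scalar action. The resulting planar theories contain an arbitrary function, and mass and charges are integration constants. In the regular class, the identity (3.2) shows that the exact solutions maximise the entropy among symmetric data. The same positivity excludes growing radial modes.

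This reduces the phase diagram to minimising the explicit function (3.4). With one gauge field, an exact hairy phase of this type can dominate RN-AdS only for hyperbolic horizons. A second gauge field gives transitions for all three topologies in every $D\geq4$, including the elementary second-order transition of (1.1).

Several questions remain open. We have not treated perturbations or phases that break the symmetry of the horizon. We have not determined the order of the hyperbolic transition in $D=4$ or with one gauge field. Theorem 3 also leaves room for exact one-field transitions in which the shape of the scalar profile changes with temperature.
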